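\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\dt}{\partial_t}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\norm}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\ip}[3]{\langle #1 , #2 \rangle_{#3}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tu}{\widetilde{\vec u}}
\newcommand{\tq}{\widetilde q}
\newcommand{\tA}{\widetilde A}
\newcommand{\tz}{\widetilde z}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Well-posedness of Hibler's regularized sea-ice model\\ from a single difference estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Thomas, and Titi that a hyperbolic-parabolic regularization of Hibler's sea-ice model is locally well-posed for data in $H^3(\mathbb T^2)$. The proof rests on one inequality, a one-sided Lipschitz estimate for the difference of two states. Applied to a state and its translate, it gives the $H^3$ {\it a priori} bound. Applied to two Galerkin approximations, it gives their convergence. Applied to two solutions, it gives uniqueness and stability. No artificial viscosity, Lagrangian coordinates, or linear parabolic theory is needed. The same proof covers the regularized form of Hibler's elliptic rheology.
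\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The regularized sea-ice model}

Sea ice controls the exchange of heat and momentum between the polar oceans and the atmosphere. In climate simulations its drift is usually described by the viscous-plastic model of Hibler \cite{Hibler1979}, whose unknowns are the velocity $\vec u$, the mean thickness $h$, and the compactness $A$ of the ice. The stress in this model is singular where the strain rate vanishes. Liu, Thomas, and Titi \cite{LTT2022} proposed the following regularization, which keeps the equations for $h$ and $A$ hyperbolic. For fixed $\varepsilon,\omega\in(0,1)$, on $\Omega:=\mathbb T^2$,
\begin{subequations}\label{eq:ice}
\begin{gather}
m(\dt\vec u+\vec u\cdot\nabla\vec u)+\nabla p=\dv\mathbb S_\varepsilon+\mathcal F,\\
\dt h+\dv(h\vec u)=\mathcal S_{h,\omega},\\
\dt A+\dv(A\vec u)=\mathcal S_{A,\omega}+A\,\dv\vec u\cdot\chi_A^\omega,
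\end{gather}
\end{subequations}
with mass $m:=\rho_{\mrm{ice}}h$, pressure $p:=c_ph\exp(c_aA)$, and
\begin{subequations}
\begin{align}
\mathbb S_\varepsilon&:=p\,\frac{\nabla\vec u+\nabla\vec u^\top}{\sqrt{|\nabla\vec u+\nabla\vec u^\top|^2+\varepsilon^2}}
+p\,\frac{\dv\vec u\,\mathbb I_2}{\sqrt{|\dv\vec u|^2+\varepsilon^2}},\\
\mathcal F&:=-m\eta\vec u^\perp+\rho_{\mrm a}C_{\mrm a}|\vec U_{\mrm g}|(\vec U_{\mrm g}\cos\phi+\vec U_{\mrm g}^\perp\sin\phi)\nonumber\\
&\qquad+\rho_{\mrm w}C_{\mrm w}|\vec U_{\mrm w}-\vec u|\bigl[(\vec U_{\mrm w}-\vec u)\cos\theta+(\vec U_{\mrm w}-\vec u)^\perp\sin\theta\bigr],\\
\mathcal S_{h,\omega}&:=\bigl[f(h/(A+\omega))A+(1-A)f(0)\bigr]\chi_{\{h>0\}},\\
\mathcal S_{A,\omega}&:=\frac{(f(0))^+}{h_0}(1-A)-\frac{A}{2h}\cdot\frac{\sqrt{|\mathcal S_{h,\omega}|^2+\omega^2}-\mathcal S_{h,\omega}}{2},\label{def:SA}\\
\chi_A^\omega&:=1-\frac{(1-A)^+}{(1-A)^++\omega}.
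\end{align}
\end{subequations}
Here $f$ is the growth rate of the ice, $\vec v^\perp=(-v_2,v_1)^\top$, and $\chi_{\{h>0\}}$ is the indicator function of $\{h>0\}$. As in \cite{LTT2022}, all remaining quantities, including the air and water velocities $\vec U_{\mrm g},\vec U_{\mrm w}$, are constants, with $\rho_{\mrm{ice}},c_p,h_0>0$.

The first well-posedness results for Hibler's model are \cite{LTT2022} and the independent work of Brandt, Disser, Haller-Dintelmann, and Hieber \cite{BDHH2022}, in which the equations for $h$ and $A$ contain diffusion. The momentum equation on its own has since been studied in weaker settings; see, e.g., \cite{DD2025,LTT2026,Schneider2026}, and see \cite{BLTT2026} for an overview. For the coupled hyperbolic-parabolic problem we know of two methods.
\begin{itemize}
\item In \cite{LTT2022}, four more regularization parameters are introduced, one of them with a biharmonic term. The resulting system is solved by linearization and contraction. A separate $H^3$ estimate, for which the stress is differentiated three times, removes the parameters. A further difference estimate then gives uniqueness.
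\item Brandt \cite{Brandt2025} passes to Lagrangian coordinates, proves maximal $L^p$-regularity of the linearization through its $\mathcal H^\infty$-calculus, and applies a fixed point argument; see also \cite{BM2026}. His theorem concerns the elliptic rheology on a bounded domain, with $h,A\in W^{1,q}$ and $0<A<1$.
\end{itemize}

The purpose of this paper is to give a shorter and more elementary proof of the main result of \cite{LTT2022}, which reads as follows.

\begin{thm}\label{thm:main}
Let $f$ satisfy
\begin{equation}\label{asm:f}
\underline f\le f\le\overline f,\qquad |f'|+|f''|+|f'''|\le M_f,
\end{equation}
for some finite constants $\underline f,\overline f,M_f$. Let $(\vec u_{\mrm{in}},h_{\mrm{in}},A_{\mrm{in}})\in H^3(\Omega)$ have norm at most $R_0$, and assume that
\begin{equation}\label{asm:data}
0<\underline h\le h_{\mrm{in}}\le\overline h<\infty,\qquad 0\le A_{\mrm{in}}\le1.
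\end{equation}
Then there are $T,\mathfrak C_{\mrm{in}}\in(0,\infty)$, depending on the data only through $R_0,\underline h,\overline h$, such that \eqref{eq:ice} has exactly one solution on $[0,T]\times\Omega$ with these initial data and with
\begin{equation}\label{regularity}
\begin{gathered}
\vec u,h,A\in L^\infty(0,T;H^3(\Omega)),\qquad \vec u\in L^2(0,T;H^4(\Omega)),\\
\dt\vec u,\dt h,\dt A\in L^\infty(0,T;L^2(\Omega)).
\end{gathered}
\end{equation}
This solution $U=(\vec u,h,A)$ satisfies
\begin{equation}\label{bounds}
\begin{gathered}
\norm{U}{L^\infty(0,T;H^3)}+\norm{\vec u}{L^2(0,T;H^4)}+\norm{\dt U}{L^\infty(0,T;L^2)}\le\mathfrak C_{\mrm{in}},\\
0\le A\le1,\qquad \tfrac14\underline h\le h\le4\overline h.
\end{gathered}
\end{equation}
Moreover, any two solutions $U,\tU$ that satisfy \eqref{bounds} on a common interval $[0,T]$ obey
\begin{equation}\label{stability}
\sup_{0\le t\le T}\norm{U(t)-\tU(t)}{L^2}^2+\int_0^T\norm{\vec u-\tu}{H^1}^2\,dt\le C\norm{U(0)-\tU(0)}{L^2}^2,
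\end{equation}
where $C$ depends on the solutions only through $T,\mathfrak C_{\mrm{in}},\underline h,\overline h$.
\end{thm}

The $L^2$ bound in \eqref{stability} is the form of stability proved in \cite{LTT2022}. By interpolation with \eqref{bounds}, it gives continuous dependence in $C([0,T];H^s(\Omega))$ for every $s<3$.

Our strategy is the following. We divide the momentum equation by $m$ and cut off the lower order terms outside the physical range of $(h,A)$. The system becomes $\dt U=\mathcal N(U)$, where $\mathcal N$ is defined on all of $H^3$. We then show that, on each ball of $H^3$,
\begin{equation}\label{intro:key}
\ip{\mathcal N(U)-\mathcal N(\tU)}{U-\tU}{H^k}+c\norm{\vec u-\tu}{H^{k+1}}^2\le C\norm{U-\tU}{H^k}^2,\qquad k=0,2.
\end{equation}
The two cases have the same proof. The mean value formula makes the difference linear in $U-\tU$, with coefficients in the algebra $H^2$, and only the Laplacian has to be commuted with these coefficients. The main observation is that \eqref{intro:key} already contains the $H^3$ estimate: take $k=2$ and let $\tU$ be a small translate of $U$. Thus third derivatives of the stress are never expanded, and one Galerkin approximation completes the proof.

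The individual devices are classical. Gaining a derivative by comparison with translates is Nirenberg's method of difference quotients \cite{Nirenberg1955}. It is also the way in which $L^1$-contraction yields $BV$ bounds for scalar conservation laws \cite{Kruzhkov1970,CM1980}. The scheme of a bound in a high norm and convergence in a low norm is standard \cite{KL1984,Majda1984}, and the kinship between energy and difference estimates is stressed in \cite{IT2023}. Two elementary steps follow \cite{LTT2022}: the pointwise inequality \eqref{ellip:psi} and the truncation argument of Section \ref{subsec:A}. Both are proved below. Our contribution is to reduce the whole theorem to \eqref{intro:key}.

We add two remarks. First, it was left open in \cite{LTT2022} whether Theorem \ref{thm:main} holds for the regularized elliptic rheology of \cite{Hibler1979}; see also the discussion in \cite{BM2026}. Our proof applies to it without change (Section \ref{subsec:ellip}). Second, the use of translations relies on the periodic setting of the theorem, so we do not recover the results of \cite{Brandt2025} on domains with boundary.

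Section \ref{sec:cutoff} introduces the cut-off system. Section \ref{sec:estimate} proves \eqref{intro:key} and deduces the $H^3$ estimate. Section \ref{sec:wp} proves Theorem \ref{thm:main}.

\subsection{Notations}

Let $L:=1-\Delta$. For $s\in\mathbb R$ we equip $H^s=H^s(\Omega)$ with the inner product $\ip{\varphi}{\psi}{s}:=\ip{L^{s/2}\varphi}{L^{s/2}\psi}{L^2}$ and the associated norm $\norm{\cdot}{s}$, componentwise for vectors and matrices. The pairing extends to $H^{s-1}\times H^{s+1}$, and
\begin{equation}\label{norms}
\ip{\varphi}{\psi}{s+1}=\ip{\varphi}{\psi}{s}+\ip{\nabla\varphi}{\nabla\psi}{s},\qquad
|\ip{\varphi}{\psi}{s}|\le\norm{\varphi}{s-1}\norm{\psi}{s+1}.
\end{equation}
We use the embeddings $H^{1/2}\subset L^4$ and $H^{3/2}\subset L^\infty$, the interpolation inequality between the spaces $H^s$, and the fact that multiplication by an element of $H^2$ is bounded on $L^2$ and on $H^2$. We also use Korn's identity, which follows from two integrations by parts:
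\begin{equation}\label{korn}
\norm{\nabla\vec v+\nabla\vec v^\top}{0}^2=2\norm{\nabla\vec v}{0}^2+2\norm{\dv\vec v}{0}^2,\qquad \vec v\in H^1.
\end{equation}

We write $q:=(h,A)$, $U:=(\vec u,q)$, and $B_R:=\{U:\norm{U}{3}\le R\}$. The class $C^{j,1}_{\mrm{loc}}$ consists of the $C^j$ functions whose $j$-th derivatives are locally Lipschitz. The letter $C$ denotes a constant that may change from line to line. It may depend on $R$, $\underline h$, $\overline h$, the constants in \eqref{asm:f}, and the parameters of the model.

\section{A cut-off version of \eqref{eq:ice}}\label{sec:cutoff}

\subsection{Reformulation}

For a number or a matrix $y$, let $\Psi(y):=y/\sqrt{|y|^2+\varepsilon^2}$. For $A\in\mathbb R$ and $Z\in\mathbb R^{2\times2}$, let
\begin{equation*}
\kappa(A):=\frac{c_p}{\rho_{\mrm{ice}}}\exp(c_aA),\qquad
\Sigma(Z):=\Psi(Z+Z^\top)+\bigl(\Psi(\tr Z)-1\bigr)\mathbb I_2.
\end{equation*}
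Then $p=m\kappa(A)$ and $\mathbb S_\varepsilon-p\mathbb I_2=p\Sigma(\nabla\vec u)$. Hence, where $h>0$,
\begin{equation*}
\frac1m\bigl(\dv\mathbb S_\varepsilon-\nabla p\bigr)=\dv\bigl(\kappa(A)\Sigma(\nabla\vec u)\bigr)+\kappa(A)\Sigma(\nabla\vec u)\frac{\nabla h}{h}.
\end{equation*}
Let $K:=[\underline h/4,4\overline h]\times[0,1]$. Fix a smooth function $\zeta\ge0$ on $\mathbb R^2$ that equals $1$ on $K$ and has compact support in $(0,\infty)\times(-\omega,1+\omega)$. Define
\begin{align*}
G(U,\nabla U)&:=\zeta(q)\Bigl(\kappa(A)\Sigma(\nabla\vec u)\frac{\nabla h}{h}+\frac{\mathcal F}{m}-\vec u\cdot\nabla\vec u\Bigr),\\
g(q,\dv\vec u)&:=\zeta(q)\Bigl(\mathcal S_{h,\omega}-h\,\dv\vec u,\ \ \mathcal S_{A,\omega}-\frac{A(1-A)}{1-A+\omega}\,\dv\vec u\Bigr),
\end{align*}
both extended by zero outside the support of $\zeta$. The cut-off system is
\begin{equation}\label{eq:cut}
\dt U=\mathcal N(U):=\begin{pmatrix}
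\dv\bigl(\kappa(A)\Sigma(\nabla\vec u)\bigr)+G(U,\nabla U)\\[2pt]
-\vec u\cdot\nabla q+g(q,\dv\vec u)
\end{pmatrix}.
\end{equation}
For functions with $q$ taking values in $K$, systems \eqref{eq:ice} and \eqref{eq:cut} are the same.

The functions $\kappa$ and $\Sigma$ are smooth. On the support of $\zeta$, the denominators $h$, $A+\omega$, and $1-A+\omega$ are bounded away from zero. Since $\vec v\mapsto|\vec v|\vec v$ has a Lipschitz gradient and $f$ satisfies \eqref{asm:f}, we have
\begin{equation}\label{smoothness}
G\in C^{1,1}_{\mrm{loc}},\qquad g\in C^{2,1}_{\mrm{loc}},
\end{equation}
as functions on Euclidean spaces. Finally, $\mathcal N$ commutes with translations of $\Omega$, and $\mathcal N(0)=0$ because $\zeta(0)=0$.

\subsection{Ellipticity of the stress}\label{subsec:ellip}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{ellip:psi}
\Psi'(y)\xi\cdot\xi=\frac{|\xi|^2}{(|y|^2+\varepsilon^2)^{1/2}}-\frac{(y\cdot\xi)^2}{(|y|^2+\varepsilon^2)^{3/2}}\ge\frac{\varepsilon^2|\xi|^2}{(|y|^2+\varepsilon^2)^{3/2}}.
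\end{equation}
For $Y,Z\in\mathbb R^{2\times2}$, the matrix $\Psi'(Z+Z^\top)(Y+Y^\top)$ is symmetric, so
\begin{equation*}
\Sigma'(Z)Y:Y=\tfrac12\Psi'(Z+Z^\top)(Y+Y^\top):(Y+Y^\top)+\Psi'(\tr Z)(\tr Y)^2.
\end{equation*}
Therefore, for $Z$ in any bounded set, there is $c>0$ such that
\begin{equation}\label{ellip}
\Sigma'(Z)Y:Y\ge c\,|Y+Y^\top|^2\qquad\text{for all }Y.
\end{equation}

Only \eqref{ellip} and the smoothness of $\Sigma$ will be used below. Both also hold for the regularized elliptic rheology (cf.\ \cite{BDHH2022}), in which
\begin{equation*}
\Sigma(Z)=\frac{\mathbb LZ}{2\sqrt{Z:\mathbb LZ+\varepsilon^2}}-\frac{\mathbb I_2}{2},\qquad
\mathbb LZ:=\frac{Z+Z^\top}{e_*^2}+\Bigl(1-\frac1{e_*^2}\Bigr)(\tr Z)\mathbb I_2,
\end{equation*}
and $e_*\ge1$ is the aspect ratio of the yield curve. Indeed, $Y:\mathbb LY\ge|Y+Y^\top|^2/(2e_*^2)$, and the computation \eqref{ellip:psi} applies to the symmetric nonnegative form $Z:\mathbb LY$.

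\subsection{Invariance of the range $0\le A\le1$}\label{subsec:A}

Let $U$ have the regularity \eqref{regularity}, with $0\le A(0)\le1$. Suppose that $U$ solves \eqref{eq:cut}, or that $U$ solves \eqref{eq:ice} with $h\ge\underline h/4$ and $A\ge-\omega/2$. We claim that $0\le A\le1$ on $[0,T]\times\Omega$.

The functions $U$ and $\nabla U$ are bounded. In both cases, treating $h$ and $\dv\vec u$ as given, we may write
\begin{equation*}
\dt A+\vec u\cdot\nabla A=\gamma(t,x,A).
\end{equation*}
Here $\gamma$ is Lipschitz in its last argument, uniformly in $(t,x)$, on an interval containing $[0,1]$ and the range of $A$. The coefficient of $\dv\vec u$ in $\gamma$ vanishes at $A=0$ and at $A=1$. So \eqref{def:SA} gives $\gamma(t,x,0)\ge0\ge\gamma(t,x,1)$.

Let $\overline A$ be the point of $[0,1]$ nearest to $A$, and let $D:=A-\overline A$. Then $D\gamma(t,x,\overline A)\le0$, and hence $D\gamma(t,x,A)\le\Lambda D^2$, where $\Lambda$ is the Lipschitz constant. Since $D^2$ is a $C^1$ function of $A$ with derivative $2D$, multiplying the equation by $2D$ and integrating gives
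\begin{equation*}
\frac{d}{dt}\norm{D}{0}^2\le\bigl(2\Lambda+\norm{\dv\vec u}{L^\infty}\bigr)\norm{D}{0}^2.
\end{equation*}
As $D(0)=0$, Gr\"onwall's inequality proves the claim.

\section{The difference estimate for \eqref{eq:cut}}\label{sec:estimate}

In this section we show that for every $R>0$ there are $c_R,C_R>0$ such that, for all $U,\tU\in B_R$ and $k\in\{0,2\}$,
\begin{gather}
\norm{\mathcal N(U)-\mathcal N(\tU)}{0}\le C_R\norm{U-\tU}{2},\label{lip}\\
\ip{\mathcal N(U)-\mathcal N(\tU)}{U-\tU}{k}+c_R\norm{\vec u-\tu}{k+1}^2\le C_R\norm{U-\tU}{k}^2.\label{key}
\end{gather}
We then deduce the $H^3$ estimate from \eqref{key}.

\subsection{Differences of composite functions}

Let $z,\tz$ lie in a bounded subset of $H^2(\Omega;\mathbb R^d)$, and let $\Phi\in C^{1,1}_{\mrm{loc}}(\mathbb R^d)$. With $z_\sigma:=\tz+\sigma(z-\tz)$, the mean value formula reads
\begin{equation}\label{meanvalue}
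\Phi(z)-\Phi(\tz)=M(z-\tz),\qquad M:=\int_0^1\Phi'(z_\sigma)\,d\sigma.
\end{equation}
We claim that, with $C$ depending only on $\Phi$ and the bounded set,
\begin{align}
\norm{\Phi(z)-\Phi(\tz)}{j}&\le C\norm{z-\tz}{j}&&\text{for }j=-1,0,1,\label{comp1}\\
\norm{M}{2}\le C,\quad\norm{\Phi(z)-\Phi(\tz)}{2}&\le C\norm{z-\tz}{2}&&\text{if }\Phi\in C^{2,1}_{\mrm{loc}}.\label{comp2}
\end{align}

The functions $z_\sigma$ are bounded in $W^{1,4}\subset L^\infty$, and $\Phi'$ is locally Lipschitz. So $\Phi'(z_\sigma)$ and $M$ are bounded in $W^{1,4}$. Multiplication by an element of $W^{1,4}$ is bounded on $L^2$, on $H^1$ (because $H^1\subset L^4$), and by duality on $H^{-1}$. This proves \eqref{comp1}.

If $\Phi\in C^{2,1}_{\mrm{loc}}$, then $\Phi''(z_\sigma)$ is likewise bounded in $W^{1,4}$, so $\nabla[\Phi'(z_\sigma)]=\Phi''(z_\sigma)\nabla z_\sigma$ is bounded in $H^1$. Thus $M$ is bounded in the algebra $H^2$, which proves \eqref{comp2}. Taking $\tz=0$ shows that $\Phi(z)$ is bounded in $H^2$ in this case.

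\subsection{Proof of \eqref{lip} and \eqref{key}}

Let $U,\tU\in B_R$, and write $W=(\vec w,r):=U-\tU$, so that $r=q-\tq$. By \eqref{meanvalue} for $\Phi=\Sigma$,
\begin{equation}\label{difference}
\mathcal N(U)-\mathcal N(\tU)=\begin{pmatrix}\dv(a\nabla\vec w)+E_1\\[2pt]-\vec u\cdot\nabla r+E_2\end{pmatrix},
\end{equation}
where
\begin{align*}
a&:=\kappa(A)\int_0^1\Sigma'(\nabla\tu+\sigma\nabla\vec w)\,d\sigma,\\
E_1&:=\dv\bigl[(\kappa(A)-\kappa(\tA))\Sigma(\nabla\tu)\bigr]+G(U,\nabla U)-G(\tU,\nabla\tU),\\
E_2&:=-\vec w\cdot\nabla\tq+g(q,\dv\vec u)-g(\tq,\dv\tu).
\end{align*}

\medskip
\noindent{\bf Estimates for $a$, $E_1$, and $E_2$.}
The pairs $(U,\nabla U)$ and $(\tU,\nabla\tU)$ are bounded in $H^2$. By \eqref{comp2}, so are $a$ and $\Sigma(\nabla\tu)$. In particular, multiplication by $\Sigma(\nabla\tu)$ or by $\nabla\tq$ is bounded on $H^k$ for $k\in\{0,2\}$. In view of \eqref{smoothness}, we may apply \eqref{comp1} to $G$ with $j=k-1$. To $\kappa$ and $g$ we apply \eqref{comp1} with $j=0$ if $k=0$, and \eqref{comp2} if $k=2$. This gives
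\begin{equation}\label{errors}
\norm{E_1}{k-1}\le C\norm{W}{k},\qquad \norm{E_2}{k}\le C\bigl(\norm{W}{k}+\norm{\vec w}{k+1}\bigr).
\end{equation}
We also have $\norm{\dv(a\nabla\vec w)}{0}+\norm{\vec u\cdot\nabla r}{0}\le C\norm{W}{2}$. Together with the bounds on $\norm{E_1}{1}$ and $\norm{E_2}{0}$ in \eqref{errors}, this proves \eqref{lip}.

\medskip
\noindent{\bf Estimates for the principal terms.}
The functions $A,\nabla\vec u,\nabla\tu$ are bounded in $L^\infty$. So \eqref{ellip} gives $aY:Y\ge c_R|Y+Y^\top|^2$ pointwise, for some $c_R>0$. By \eqref{korn} and an integration by parts, all $\vec v,\varphi\in H^1$ satisfy
\begin{equation}\label{principal}
\ip{a\nabla\vec v}{\nabla\vec v}{0}\ge2c_R\norm{\nabla\vec v}{0}^2,\qquad
|\ip{\vec u\cdot\nabla\varphi}{\varphi}{0}|=\frac12\Bigl|\int_\Omega\dv\vec u\,|\varphi|^2\,dx\Bigr|\le C\norm{\varphi}{0}^2.
\end{equation}
For $k=0$ we use \eqref{principal} with $(\vec v,\varphi)=(\vec w,r)$. For $k=2$ we have $\ip{\cdot}{\cdot}{2}=\ip{L\,\cdot}{L\,\cdot}{0}$, and we use it with $(\vec v,\varphi)=(L\vec w,Lr)\in H^1$. This leaves two commutators. From the identity $L(b\psi)-bL\psi=-(\Delta b)\psi-2\nabla b\cdot\nabla\psi$, we obtain
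\begin{align*}
\norm{L(a\nabla\vec w)-a\nabla L\vec w}{0}
&\le C\bigl(\norm{\Delta a}{L^2}\norm{\nabla\vec w}{L^\infty}+\norm{\nabla a}{L^4}\norm{\nabla^2\vec w}{L^4}\bigr)\\
&\le C\norm{\vec w}{5/2}\le C\norm{\vec w}{2}^{1/2}\norm{\vec w}{3}^{1/2},\\
\norm{L(\vec u\cdot\nabla r)-\vec u\cdot\nabla Lr}{0}
&\le C\bigl(\norm{\Delta\vec u}{L^4}\norm{\nabla r}{L^4}+\norm{\nabla\vec u}{L^\infty}\norm{\nabla^2r}{L^2}\bigr)\le C\norm{r}{2}.
\end{align*}
Hence, for both values of $k$,
\begin{equation}\label{principal-k}
\begin{gathered}
\ip{a\nabla\vec w}{\nabla\vec w}{k}\ge2c_R\norm{\nabla\vec w}{k}^2-C\norm{\vec w}{k}^{1/2}\norm{\vec w}{k+1}^{3/2},\\
|\ip{\vec u\cdot\nabla r}{r}{k}|\le C\norm{r}{k}^2.
\end{gathered}
\end{equation}

\medskip
\noindent{\bf Conclusion.}
Pair \eqref{difference} with $W$ in $H^k$. This is legitimate, since \eqref{difference} belongs to $H^1$ and $W\in H^3$. By \eqref{norms}, \eqref{errors}, and \eqref{principal-k},
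\begin{align*}
&\ip{\mathcal N(U)-\mathcal N(\tU)}{W}{k}\\
&\quad=-\ip{a\nabla\vec w}{\nabla\vec w}{k}-\ip{\vec u\cdot\nabla r}{r}{k}+\ip{E_1}{\vec w}{k}+\ip{E_2}{r}{k}\\
&\quad\le-2c_R\norm{\vec w}{k+1}^2+C\Bigl(\norm{W}{k}^{1/2}\norm{\vec w}{k+1}^{3/2}+\norm{W}{k}\norm{\vec w}{k+1}+\norm{W}{k}^2\Bigr).
\end{align*}
Young's inequality now yields \eqref{key}.

\subsection{The $H^3$ estimate by translation}

We claim that every trigonometric polynomial $U\in B_R$ satisfies
\begin{equation}\label{H3}
\ip{\mathcal N(U)}{U}{3}+c_R\norm{\vec u}{4}^2\le C_R\norm{U}{3}^2.
\end{equation}
Let $\vec e_j$, $j=1,2$, be the coordinate vectors. The translate $U(\cdot+s\vec e_j)$ lies in $B_R$, and $\mathcal N$ maps it to $\mathcal N(U)(\cdot+s\vec e_j)$. Apply \eqref{key} with $k=2$ to this translate and $U$, divide by $s^2$, and let $s\to0$. Each term is a finite sum over the Fourier modes of $U$, so the limit is
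\begin{equation*}
\ip{\partial_j\mathcal N(U)}{\partial_jU}{2}+c_R\norm{\partial_j\vec u}{3}^2\le C_R\norm{\partial_jU}{2}^2,\qquad j=1,2.
\end{equation*}
Since $\mathcal N(0)=0$, the choice $\tU=0$ in \eqref{key} gives the same inequality without $\partial_j$. By \eqref{norms}, the sum of these three inequalities is \eqref{H3}.

\section{Well-posedness of solutions to \eqref{eq:ice}}\label{sec:wp}

We now prove Theorem \ref{thm:main}. Let $U_{\mrm{in}}:=(\vec u_{\mrm{in}},h_{\mrm{in}},A_{\mrm{in}})$ and $R:=2R_0$.

\subsection{Uniform estimates for the Galerkin approximations}

Let $P_n$ be the projection onto the Fourier modes of frequency at most $n$. It is orthogonal in every $H^s$, and $\norm{(1-P_n)\varphi}{0}\le n^{-3}\norm{\varphi}{3}$. In the finite-dimensional range of $P_n$, consider
\begin{equation}\label{galerkin}
\dt U_n=P_n\mathcal N(U_n),\qquad U_n(0)=P_nU_{\mrm{in}}.
\end{equation}
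By \eqref{lip}, this ordinary differential equation has a locally Lipschitz right-hand side, and hence a unique maximal solution. As long as $U_n$ stays in $B_R$, \eqref{H3} gives
\begin{equation*}
\frac{d}{dt}\norm{U_n}{3}^2+2c_R\norm{\vec u_n}{4}^2\le2C_RR^2.
\end{equation*}
If in addition $t\le T_0:=1/(4C_R)$, it follows that
\begin{equation}\label{uniform}
\norm{U_n(t)}{3}^2+2c_R\int_0^t\norm{\vec u_n}{4}^2\,ds\le\frac{R^2}{4}+\frac{R^2}{2}<R^2.
\end{equation}
So $U_n$ cannot reach the boundary of $B_R$ by time $T_0$. It therefore exists on $[0,T_0]$ and satisfies \eqref{uniform} there.

\subsection{Limit as $n\to\infty$}

By \eqref{lip} with $\tU=0$, we have $\norm{\mathcal N}{0}\le C$ on $B_R$. Let $l\ge n$ and $W:=U_n-U_l$. Then $P_lW=W$ and $P_nW=W+(1-P_n)U_l$. So \eqref{key} with $k=0$ gives
\begin{align*}
\frac12\frac{d}{dt}\norm{W}{0}^2&=\ip{\mathcal N(U_n)-\mathcal N(U_l)}{W}{0}+\ip{\mathcal N(U_n)}{(1-P_n)U_l}{0}\\
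&\le C_R\norm{W}{0}^2+Cn^{-3}.
\end{align*}
Since $\norm{W(0)}{0}\le Rn^{-3}$, Gr\"onwall's inequality shows that $(U_n)$ is a Cauchy sequence in $C([0,T_0];L^2)$. By interpolation with \eqref{uniform}, it converges in $C([0,T_0];H^2)$ to some $U$. By Fatou's lemma for the Fourier coefficients, $U$ also satisfies \eqref{uniform}.

Estimate \eqref{lip} now shows that $\mathcal N(U_n)\to\mathcal N(U)$ in $C([0,T_0];L^2)$. Passing to the limit in the integrated form of \eqref{galerkin}, we obtain
\begin{equation}\label{integral}
U(t)=U_{\mrm{in}}+\int_0^t\mathcal N(U(s))\,ds,\qquad 0\le t\le T_0.
\end{equation}
Thus $U$ solves \eqref{eq:cut}, and $\norm{\dt U}{0}\le C$. This establishes \eqref{regularity} and the first line of \eqref{bounds}.

\subsection{Pointwise bounds of $h$ and $A$}

On $B_R$ the functions $U$ and $\nabla U$ are uniformly bounded. Hence $|{-\vec u}\cdot\nabla q+g(q,\dv\vec u)|\le C_1$ for some constant $C_1>0$, and \eqref{integral} gives $|h(t)-h_{\mrm{in}}|\le C_1t$. Set $T:=\min\{T_0,\underline h/(2C_1)\}$. By \eqref{asm:data} and Section \ref{subsec:A},
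\begin{equation}\label{pointwise}
\tfrac12\underline h\le h\le2\overline h,\qquad 0\le A\le1\qquad\text{on }[0,T]\times\Omega.
\end{equation}
In particular, $q$ takes values in $K$. So $U$ solves \eqref{eq:ice} on $[0,T]$ and satisfies \eqref{bounds}.

\subsection{Stability and uniqueness}

Let $U,\tU$ be two solutions to \eqref{eq:ice} on $[0,T]$ with the regularity \eqref{regularity} and with $q,\tq$ taking values in $K$. Both solve \eqref{eq:cut}, and both stay in some ball $B_{R'}$. Their difference $W=(\vec w,r)$ is Lipschitz in time with values in $L^2$. By \eqref{key} with $k=0$,
\begin{equation*}
\frac{d}{dt}\norm{W}{0}^2+2c_{R'}\norm{\vec w}{1}^2\le2C_{R'}\norm{W}{0}^2,
\end{equation*}
and therefore
\begin{equation}\label{gronwall}
\norm{W(t)}{0}^2+2c_{R'}\int_0^t\norm{\vec w}{1}^2\,ds\le\exp(2C_{R'}t)\norm{W(0)}{0}^2.
\end{equation}
For solutions satisfying \eqref{bounds} we may take $R'=\mathfrak C_{\mrm{in}}$, which proves \eqref{stability}.

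Finally, let $U$ be the solution constructed above, and let $\tU$ be any solution to \eqref{eq:ice} in the class \eqref{regularity} with the same initial data. By interpolation, $\tU\in C([0,T];H^2)$, so $\tU$ is continuous on $[0,T]\times\Omega$. Let $[0,t_1]$ be the largest interval on which $\tU=U$, and suppose that $t_1<T$. By \eqref{pointwise} and continuity, there is $t_2>t_1$ such that $\underline h/4\le\widetilde h\le4\overline h$ and $\tA\ge-\omega/2$ on $[0,t_2]$. Section \ref{subsec:A} then gives $0\le\tA\le1$ on $[0,t_2]$. So \eqref{gronwall} applies on that interval and yields $\tU=U$ there, a contradiction. Hence $\tU=U$ on $[0,T]$, and Theorem \ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BLTT2026}
D.~W. Boutros, X.~Liu, M.~Thomas, and E.~S. Titi.
A mathematical study of an elastic-viscous-plastic sea-ice model with the Kelvin--Voigt rheology.
arXiv:2604.26295, 2026.

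\bibitem{Brandt2025}
F.~Brandt.
Well-posedness of Hibler's parabolic-hyperbolic sea ice model.
{\it J. Evol. Equ.}, 25, 2025. arXiv:2405.20198.

\bibitem{BDHH2022}
F.~Brandt, K.~Disser, R.~Haller-Dintelmann, and M.~Hieber.
Rigorous analysis and dynamics of Hibler's sea ice model.
{\it J. Nonlinear Sci.}, 32, Paper No.~50, 2022.

\bibitem{BM2026}
F.~Brandt and C.~Mehlmann.
Analysis and numerical simulations of a landfast ice model.
arXiv:2604.23596, 2026.

\bibitem{CM1980}
M.~G. Crandall and A.~Majda.
Monotone difference approximations for scalar conservation laws.
{\it Math. Comp.}, 34:1--21, 1980.

\bibitem{DD2025}
S.~Dingel and K.~Disser.
Global existence and uniqueness for Hibler's visco-plastic sea-ice model.
arXiv:2508.16537, 2025.

\bibitem{Hibler1979}
W.~D. Hibler III.
A dynamic thermodynamic sea ice model.
{\it J. Phys. Oceanogr.}, 9:815--846, 1979.

\bibitem{IT2023}
M.~Ifrim and D.~Tataru.
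Local well-posedness for quasilinear problems: a primer.
{\it Bull. Amer. Math. Soc.}, 60:167--194, 2023.

\bibitem{KL1984}
T.~Kato and C.~Y. Lai.
Nonlinear evolution equations and the Euler flow.
{\it J. Funct. Anal.}, 56:15--28, 1984.

\bibitem{Kruzhkov1970}
S.~N. Kruzhkov.
First order quasilinear equations in several independent variables.
{\it Math. USSR Sb.}, 10:217--243, 1970.

\bibitem{LTT2022}
X.~Liu, M.~Thomas, and E.~S. Titi.
Well-posedness of Hibler's dynamical sea-ice model.
{\it J. Nonlinear Sci.}, 32, 2022. arXiv:2104.09264.

\bibitem{LTT2026}
X.~Liu, M.~Thomas, and E.~S. Titi.
Plastic limit of a viscoplastic Burgers equation -- a toy model for sea-ice dynamics.
arXiv:2601.06489, 2026.

\bibitem{Majda1984}
A.~Majda.
{\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}.
Springer, New York, 1984.

\bibitem{Nirenberg1955}
L.~Nirenberg.
Remarks on strongly elliptic partial differential equations.
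{\it Comm. Pure Appl. Math.}, 8:649--675, 1955.

\bibitem{Schneider2026}
H.~Schneider.
Weak solutions for the unregularised Hibler momentum equation with degenerate coefficients.
arXiv:2609.12925, 2026.

\end{thebibliography}

\end{document}
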